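# Power-law valid times for spatio-temporal chaos from parallel reservoir computing with dimensionality reduction in space and time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parallel reservoirs combined with dimensionality reduction predict spatio-temporal chaos well in numerical experiments. How large they must be to reach a prescribed valid time $T$ has remained open, and error bounds with algebraic rates guarantee it only at a cost exponential in $T$. We construct a parallel, dimensionality-reduced reservoir, trained by ridge regression, and prove that polynomial cost suffices. For the Kuramoto–Sivashinsky equation it needs $N=O(T^{11/4})$ features and a training time $O(T^{15/4})$. The result holds for a class of parabolic systems in every spatial dimension. It requires no ergodicity, and its constants depend on the domain size only through the amplitude of the solution. For scalar equations of known order, a second reduction leaves $O(T)$ trained weights. With a standard bias correction, the valid time grows without bound with the amount of training data at any level of Gaussian training noise.

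**Keywords:** reservoir computing; spatio-temporal chaos; valid time; Kuramoto–Sivashinsky equation; dimensionality reduction; closed-loop stability

## I. Introduction

A reservoir computer forecasts a time series by passing it through a fixed nonlinear system and fitting a linear readout. Training is cheap as long as the reservoir is small. For spatially extended chaos, however, the input has many components, and the reservoir size becomes the main obstacle.

One remedy is to predict small subdomains by parallel reservoirs [1, 2]. Fleddermann, Parlitz and Wellecke [3] combined this with a linear reduction of each reservoir's input. For the Kuramoto–Sivashinsky equation (KSE) on a domain of length 60, they found that parallel reservoirs with fewer than 500 nodes outperform a single one with 8000. With large reservoirs they reached mean valid times of about 9.2 Lyapunov times. They also observed that training noise caps the valid time, and they left other systems and higher dimensions open. A similar horizon has since been reported for another architecture [4]. High-degree polynomial regression gives far longer predictions of low-dimensional systems [5], but its feature count grows rapidly with the state dimension.

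Existing theory does not determine the cost of a long prediction. Closed-loop error bounds take the accuracy and stability of the trained model as given [6, 7]. General approximation rates for random reservoirs are of order $N^{-1/2}$ [8]. Closest to our analysis are neural operators built on Duhamel's formula [9–11]. They admit rougher data than we do, but their size or sample bounds are algebraic in the accuracy. Moreover, the long-time bound of Ref. [10] assumes an error bound along the predicted orbit, which its training guarantee does not supply.

In this paper we prove a guarantee that covers approximation, training and closed-loop prediction together, with a valid time that grows as a power of the reservoir size. To our knowledge it is the first such guarantee for spatio-temporal chaos. We treat systems

$$
\partial_t u=-A(-\nabla^2)^p u+\sum_{|\alpha|<2p}\partial^\alpha f_\alpha(u) \tag{1}
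$$

on a periodic cube of side $L\ge1$ in $d$ dimensions. Here $u\in\mathbb R^q$, $p\ge1$ is an integer, $A+A^{\mathsf T}$ is positive definite, and the $f_\alpha$ are polynomial maps. The KSE,

$$
\partial_tu=-\tfrac12\partial_x(u^2)-\partial_x^2u-\partial_x^4u ,
$$

has $d=q=1$ and $p=2$. The class also contains the complex Ginzburg–Landau and Swift–Hohenberg equations, and polynomial reaction–diffusion systems with positive diffusivities.

Our reservoir is a delay line with polynomial features, as in next-generation reservoir computing [12, 13]. Such models resemble multistep integrators [14]. Adding delays lowers their one-step error [15], but the trained model can be unstable [16]. Our main new ingredient is a joint choice of delays and feature scalings. It admits an exponentially accurate readout of bounded norm, while *every* readout of bounded norm amplifies errors at a bounded rate.

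Section II fixes the training and prediction procedure. Section III defines the reservoir and proves the results. Section IV discusses their scope. All results are analytical, and we report no simulations.

## II. Reservoir Computing

### A. Parallel Delay-Line Reservoirs

The field is sampled with time step $\Delta t$ on a grid of spacing $h$, where $L/h$ is an integer. Each grid point $x$ has its own reservoir, which forms a feature vector $X(x,t)\in\mathbb R^N$ from nearby samples at times in $[t-4,\,t-\Delta t]$. All reservoirs share one readout $W\in\mathbb R^{q\times N}$, and $WX(x,t)$ estimates $u(x,t)$.

Fix an amplitude $B\ge1$ and a horizon $T$ that is a positive multiple of $\Delta t$. A *segment* is a smooth solution of Eq. (1) for $t\in[-4,T+1]$ whose components lie in $[-B,B]$. The data are a sequence of segments $u^{(1)},u^{(2)},\dots$. They may come from separate runs, or from one trajectory by setting $u^{(i)}(x,t)=u(x,t+(i-1)T)$.

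Let $\langle\cdot\rangle_i$ be the average over the grid and over the sampling times in $(0,T]$ of segment $i$. Training on $k$ segments uses the moments

$$
S_i=\langle XX^{\mathsf T}\rangle_i,\qquad S=\frac1k\sum_{i=1}^kS_i,\qquad Y=\frac1k\sum_{i=1}^k\langle uX^{\mathsf T}\rangle_i .
$$

The readout is

$$
W_k=Y(S+\beta I)^{-1}\Pi . \tag{2}
$$

Here $\Pi$ projects orthogonally onto leading eigenvectors of $S$, including all those with eigenvalue above $\beta$. This is ridge regression after an uncentred principal component analysis (PCA) of the features. The choice $\Pi=I$ is allowed.

### B. Iterative Predictions

A forecast $\hat u$ starts from the true samples on the transient $[-4,0]$. For $t>0$ it is computed from $\hat u(x,t)=WX[\hat u](x,t)$, where the features are built from $\hat u$ itself.

We write $E(t)$ for the root mean square of $|\hat u-u|$ over the grid. The valid time $t_{\rm val}$ is the time for which $E$ stays below a fixed threshold. Ref. [3] takes half the root-mean-square amplitude. Our error bounds tend to zero, so the choice of threshold is immaterial.

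### C. Long Predictions Require Exponentially Small Errors

A one-step error $\varepsilon$ that grows at rate $\Lambda$ gives a guaranteed valid time of about $\Lambda^{-1}\ln(1/\varepsilon)$. An algebraic bound $\varepsilon\lesssim N^{-a}$ therefore certifies only $t_{\rm val}\gtrsim\ln N$. The same holds for algebraic bounds in the sampling time or the amount of data.

To obtain a power law we need three things at once:

1. The one-step error must be exponentially small in a power of $N$.
2. The rate $\Lambda$ of the *trained* model must remain bounded as $N$ grows, although the data say nothing about states off the attractor.
3. This accuracy must carry over to new data after polynomially many segments.

## III. Parallel Space–Time Latent Predictions

Below, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ the Frobenius norm. Positive constants $C$ and $c$ depend only on Eq. (1), on $B$, and on the parameters $\nu,\gamma$ introduced next. Throughout, $C$ and $1/c$ are bounded by a polynomial in $B$.

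### A. Choosing the Latent Variables

*Delays.* Set $\Delta t=h^2/4$. For $j=(j_0,\dots,j_d)\in\mathbb Z^{d+1}$ let

$$
z_j=(\tau_j,y_j),\qquad \tau_j=(j_0+\tfrac12)h,\qquad y_j=h\,(j_1,\dots,j_d).
$$

Tap $j$ reads the sample $u(x-y_j,\,t-\tau_j^2)$. We use the taps with $|\tau_j|\le2$ and $|y_j|_\infty\le l$, where $l$ is the neighbourhood length.

Since $\tau_j^2=(2j_0+1)^2\Delta t$, the lags are $1,9,25,49,\dots$ steps. Only $O(h^{-1})$ of the $O(h^{-2})$ stored time levels are read. Taps at $\pm\tau$ read the same sample, and we keep both to simplify notation. Quadratically spaced lags were used by Güntürk for exponentially accurate sigma–delta quantisation [17]. Other nonuniform delays have been used in forecasting [18].

*Nonlinearity.* Let $\nu\ge1$ bound the degrees of the $f_\alpha$. Let $\phi(u)\in\mathbb R^P$ list the monomials of degree at most $\nu$. For the KSE, $\phi(u)=(1,u,u^2)$. Let $\phi_B$ be $\phi$ applied after clipping each component to $[-B,B]$. We write $b\le C$ for a common bound on $|\phi_B|$ and on its Lipschitz constant. No products between different taps are formed.

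*Scaling.* Fix $0<\gamma<2/(p+d)$. For $z=(\tau,y)\in\mathbb R^{d+1}$, with coordinates $z^0,\dots,z^d$, define

$$
\omega(z)=\prod_{i=0}^d\frac{\gamma\,|z^i|^{\gamma-1}}{2(1+|z^i|)^{1+\gamma}},\qquad
m_j(z)=\prod_{i=0}^d\frac1{1+(z^i-z_j^i)^2/h^2},\qquad
a_j=\int\omega\, m_j\,dz .
$$

Each factor of $\omega$ is a probability density that gives $[-\eta,\eta]$ the mass $(\eta/(1+\eta))^\gamma$. Because $\sum_{n\in\mathbb Z}(1+(\xi-n)^2)^{-1}\le1+\pi<5$,

$$
\sum_jm_j(z)\le5^{d+1},\qquad\sum_ja_j\le5^{d+1}. \tag{3}
$$

The feature vector is

$$
X(x,t)=\Big(\sqrt{a_j}\;\phi_B\big(u(x-y_j,\,t-\tau_j^2)\big)\Big)_j . \tag{4}
$$

Its dimension is $N\le P(4/h+1)(2l/h+1)^d$, and $|X|\le C$ for all $h$ and $l$. The latest input is not passed to the readout at full weight, as it usually is. It is scaled like every other tap. The features do not involve the coefficients of Eq. (1).

### B. Performance of the Reduced Parallel Reservoir

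**Theorem 1.** *There is a constant $C_0$, independent of $L$ and at most polynomial in $B$, with the following property. Let $s\ge C_0$ and*

$$
\beta=e^{-s},\qquad e^{-s/20}\le h\le\frac1{C_0s},\qquad l\ge C_0\,s^{1-1/(2p)},\qquad T\le\frac s{C_0}. \tag{5}
$$

*Let forecast $k$ predict segment $k+1$ with the readout $W_k$. Say that it fails unless $E(t)\le e^{-s/10}$ at all sampling times in $(0,T]$.*

*(a) For every sequence of segments and every $K$, at most $6N+2NKe^{-s/5}$ of the first $K$ forecasts fail.*

*(b) If the segments are independent and identically distributed, forecast $k$ fails with probability at most $N/k+Ne^{-s/2}$.*

*(c) Suppose that $6N+1\le e^{s/4}$, and that segments after the first are added to the training set only when their forecast has failed. Then at most $6N$ forecasts fail in any infinite sequence of segments.*

Choosing $T$, $h$ and $l$ at the limits $T\asymp s$, $h\asymp1/s$ and $l\asymp s^{1-1/(2p)}$ gives

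$$
N=O(T^{\mu}),\qquad t_{\rm val}\ge c\,N^{1/\mu},\qquad \mu=1+2d-\frac d{2p}, \tag{6}
$$

for every forecast that does not fail. By (b), $100N$ training segments give a failure probability of at most $1\%+o(1)$. Table I lists the resulting costs, including the cost of the finer sampling.

**Table I.** Orders of magnitude that suffice for valid time $T$.

| Quantity | Eq. (1) | KSE |
|---|---|---|
| Grid spacing | $T^{-1}$ | $T^{-1}$ |
| Sampling time | $T^{-2}$ | $T^{-2}$ |
| Neighbourhood length | $T^{1-1/(2p)}$ | $T^{3/4}$ |
| Features per reservoir | $T^{\mu}$ | $T^{11/4}$ |
| Total duration of training data | $T^{\mu+1}$ | $T^{15/4}$ |
| Prediction operations per unit time and volume | $T^{\mu+d+2}$ | $T^{23/4}$ |

No exponent depends on $L$ or on the attractor dimension. For the KSE with zero mean, the amplitude on the attractor is bounded by a power of $L$ [19]. In that case all costs are polynomial in $T$ and $L$ without further assumptions.

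Sections III C–E establish the three requirements of Sec. II C in turn.

### C. An Accurate Readout of Bounded Norm

We use only the following two properties of Eq. (1), proved in Appendix A. Put $\theta=2p/(2p-1)$.

**Proposition 2.** *(i) There is $\rho_0\in[c,1]$ such that every segment has a holomorphic extension, bounded by $C$, to the polydisc of radius $\rho_0$ about any point $(x,t)$ with $t\in[-1,T]$.*

*(ii) There is a $q\times P$ matrix kernel $H$, supported in $|\tau|\le1$, such that every segment satisfies*

$$
u(x,t)=\int H(\tau,y)\,\phi\big(u(x-y,\,t-\tau^2)\big)\,d\tau\,dy\qquad(0\le t\le T). \tag{7}
$$

*For all $l\ge2$,*

$$
\int\|H\|\le C,\qquad\int\frac{\|H\|^2}{\omega}\le C,\qquad\int_{|y|_\infty>l-1}\|H\|\le Ce^{-cl^\theta}. \tag{8}
$$

In the variable $\tau$ the taps form a uniform grid on both sides of $\tau=0$. Extrapolation from past samples thus becomes interpolation in the interior of a grid, which can be done with bounded coefficients.

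**Lemma 3.** *For $h\le c$ and $l\ge2$ there is a readout $W^*$ with $\|W^*\|\le\kappa$, where $\kappa\le C$, such that on every segment*

$$
|u-W^*X|\le C\big(e^{-c/h}+e^{-cl^\theta}\big)\qquad(0<t\le T).
$$

*Proof.* Put $\rho=\rho_0/5$ and $\Omega=[-1,1]\times[1-l,\,l-1]^d$. Fix $(x,t)$ and let $g(\tau,y)=\phi(u(x-y,t-\tau^2))$.

Take $z\in\Omega$ and displace each coordinate by at most $\rho$ in its real and imaginary parts. Then $\tau^2$ moves by at most $\sqrt2\rho\,(2+\sqrt2\rho)<\rho_0$. By Proposition 2(i), $g$ is holomorphic and bounded by $C$ on this product of squares.

Appendix B provides coefficients $\Psi_j(z)$, independent of $g$, with

$$
\Big|g(z)-\sum_j\Psi_j(z)\,g(z_j)\Big|\le Ce^{-c/h},\qquad|\Psi_j(z)|\le2^{d+1}m_j(z). \tag{9}
$$

They vanish unless $|z-z_j|_\infty\le\rho$, so only taps of the reservoir occur. Clipping has no effect on a segment.

Define the block of $W^*$ belonging to tap $j$ by

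$$
W_j^*=a_j^{-1/2}\int_\Omega H\,\Psi_j\,dz .
$$

The error bound follows by inserting Eq. (9) into Eq. (7) on $\Omega$ and using the first and third bounds of Eq. (8). For the norm, the Cauchy–Schwarz inequality gives

$$
\|W^*_j\|^2\le\frac{4^{d+1}}{a_j}\Big(\int\|H\|\,m_j\Big)^2\le4^{d+1}\int\frac{\|H\|^2}{\omega}\,m_j .
$$

Summing with Eq. (3) yields $\|W^*\|^2\le20^{d+1}\int\|H\|^2/\omega$. ∎

For $C_0$ large, the conditions (5) therefore give

$$
|u-W^*X|\le Ce^{-s}\le\sqrt\beta . \tag{10}
$$

### D. Stability of Every Bounded Readout

Training need not recover $W^*$, because the data may leave many directions of feature space unexplored. The next lemma shows that a bound on the norm is enough. Let $r(t)$ be the root mean square over the grid of the residual $|u-WX[u]|$, evaluated on the *true* solution.

**Lemma 4.** *For each $R\ge1$ there are $\Lambda,h_0>0$, independent of $L$ and $l$, such that the following holds for $h\le h_0$ and $\|W\|\le R$. If $E\le\delta$ on the transient and $r\le\delta$ on $(0,T]$, then*

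$$
E(t)\le2\delta\,e^{\Lambda(t+4)}\qquad(-4\le t\le T).
$$

*Both $\Lambda$ and $1/h_0$ are at most polynomial in $R$ and $B$.*

*Proof.* The root mean square is invariant under shifts of the periodic grid. Subtracting $u$ from $\hat u=WX[\hat u]$ therefore gives

$$
E(t)\le r(t)+b\sum_j\|W_j\|\sqrt{a_j}\;E(t-\tau_j^2). \tag{11}
$$

We claim that for $h\le\eta$,

$$
\sum_ja_je^{-2\Lambda\tau_j^2}\le5^{d+1}\Big(e^{-2\Lambda\eta^2}+(2\eta)^\gamma+\frac h\eta\Big). \tag{12}
$$

By Eq. (3), the taps with $|\tau_j|>\eta$ contribute at most the first term. For the other taps, sum over the spatial indices in the definition of $a_j$, which costs a factor $5^d$. Then split the integral over $\tau$ into two regions.

- The region $|\tau|\le2\eta$ has mass at most $(2\eta)^\gamma$, and there the sum over $j_0$ is at most 5.
- For $|\tau|>2\eta$, the sum has at most $3\eta/h$ terms, each at most $h^2/\eta^2$.

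This proves Eq. (12).

Choose first $\eta$, and then $h_0\le\eta$ and $\Lambda$, so that the right side of Eq. (12) is at most $(2bR)^{-2}$. These choices are polynomial in $bR$. By Cauchy–Schwarz,

$$
b\sum_j\|W_j\|\sqrt{a_j}\,e^{-\Lambda\tau_j^2}\le\tfrac12 .
$$

The asserted bound holds on the transient. If it holds at all sampling times before $t>0$, then Eq. (11) gives $E(t)\le\delta+\delta e^{\Lambda(t+4)}$, because every lag is positive. Induction completes the proof. ∎

### E. Training and Generalisation

The following lemma allows for inexact moments, which we need for noisy data. Set $R=12(1+\kappa)$ and $V=S+\beta I$.

**Lemma 5.** *Assume Eq. (10). Let $\tilde S$ be symmetric, with $\|\tilde S-S\|\le\beta/2$ and $\|\tilde Y-Y\|\le\beta/2$. Compute $\Pi$ and $W$ by Eq. (2) from $\tilde S$ and $\tilde Y$. Then*

$$
\|W\|\le R,\qquad\|(W-W^*)V^{1/2}\|\le R\sqrt\beta .
$$

*Proof.* Put $\tilde V=\tilde S+\beta I$, so that $\tilde V\succeq V/2$. Put $\tilde W=\tilde Y\tilde V^{-1}$. Then

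$$
(\tilde W-W^*)\tilde V=(Y-W^*S)+(\tilde Y-Y)-W^*(\tilde S-S)-\beta W^* .
$$

The first term is the training average of $(u-W^*X)X^{\mathsf T}$. Since $V^{-1/2}SV^{-1/2}\preceq I$, Cauchy–Schwarz applied to each row gives $\|(Y-W^*S)V^{-1/2}\|\le\sqrt\beta$. Using $V\succeq\beta I$ for the other terms,

$$
\|(\tilde W-W^*)\tilde VV^{-1/2}\|\le\tfrac32(1+\kappa)\sqrt\beta .
$$

As $V^{-1/2}\tilde VV^{-1/2}\succeq I/2$, it follows that $\|(\tilde W-W^*)V^{1/2}\|\le3(1+\kappa)\sqrt\beta$. In particular, $\|\tilde W\|\le4(1+\kappa)$.

On the discarded eigenvectors $\tilde V\preceq2\beta I$. Hence

$$
\|\tilde W(I-\Pi)V^{1/2}\|^2\le2\,\|\tilde W(I-\Pi)\tilde V^{1/2}\|^2\le4\beta\|\tilde W\|^2 .
$$

For $W=\tilde W\Pi$ we obtain $\|(W-W^*)V^{1/2}\|\le11(1+\kappa)\sqrt\beta$ and $\|W\|\le\|\tilde W\|$. ∎

It remains to show that few segments explore substantially new directions of feature space. For this we adapt the determinant argument of sequential least squares [20, 21].

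*Proof of Theorem 1.* Let $V_k=\sum_{i\le k}S_i+k\beta I$, which equals $kV$. Since $|X|\le C$,

$$
k\beta I\preceq V_k\preceq Ck\,I .
$$

Let $\lambda_k$ be the largest eigenvalue of $V_k^{-1/2}S_{k+1}V_k^{-1/2}$. Call $k$ *exceptional* if $k\lambda_k>\beta^{-1/2}$.

*Only exceptional forecasts can fail.* If $k$ is not exceptional, then $S_{k+1}\preceq\beta^{-1/2}V$. Lemma 5 gives

$$
\big\langle|(W_k-W^*)X|^2\big\rangle_{k+1}\le R^2\beta^{1/2}.
$$

By Eq. (10), the residual on segment $k+1$ has root mean square at most $(R+1)\beta^{1/4}$. There are $4T/h^2$ sampling times, so

$$
\max_t r(t)\le\frac{2\sqrt T}{h}(R+1)\,e^{-s/4}\le2(R+1)\sqrt s\;e^{-s/5}.
$$

Take $C_0\ge\max(100\Lambda,1/h_0)$, which ensures $\Lambda(T+4)\le s/20$ and $h\le h_0$. Lemma 4 gives $E(t)\le4(R+1)\sqrt s\,e^{-3s/20}$. This is at most $e^{-s/10}$ for $C_0$ large.

*Part (a).* From $V_{k+1}\succeq V_k+S_{k+1}$ we get $\det V_{k+1}\ge(1+\lambda_k)\det V_k$. Thus, for $J<J'$,

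$$
\sum_{k=J}^{J'-1}\ln(1+\lambda_k)\le N\ln\frac{CJ'}{J\beta}. \tag{13}
$$

An exceptional $k\le\beta^{-1/4}$ contributes at least $s/4$ to this sum. Take $J=1$ and $J'=\lfloor\beta^{-1/4}\rfloor+1$. The number of such $k$ is then at most $(4N/s)(5s/4+\ln 2C)\le6N$.

Every larger $k\le K$ lies in a block $[J,2J)$, where $J$ is a power of two and $\beta^{-1/4}/2<J\le K$. An exceptional $k$ in this block has $\lambda_k>1/(2J\sqrt\beta)$. Using $\ln(1+x)\ge x/(1+x)$ in Eq. (13), the block contains at most

$$
N\ln(2C/\beta)\,\big(1+2J\sqrt\beta\big)\le4NJ\beta^{1/4}\ln(2C/\beta)\le NJ\beta^{1/5}
$$

exceptional indices. The values of $J$ sum to at most $2K$, which proves (a).

*Part (b).* The matrix $U=V_k+S_{k+1}$ is unchanged by permuting the first $k+1$ segments, and $\sum_{i\le k+1}\operatorname{tr}(U^{-1}S_i)\le N$. Hence

$$
\mathbb E\,\frac{\lambda_k}{1+\lambda_k}\le\mathbb E\operatorname{tr}(U^{-1}S_{k+1})\le\frac N{k+1}.
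$$

By Markov's inequality, $k$ is exceptional with probability at most $N(1+k\sqrt\beta)/(k+1)$. This proves (b).

*Part (c).* The retained segments form a sequence in which every forecast fails, so every index is exceptional. At most $6N$ indices up to $\beta^{-1/4}$ can be exceptional. Since $6N+1\le\beta^{-1/4}$, there are at most $6N$ failures. ∎

The proof does not need exact samples. Errors of size $c\beta$ in the training data are covered by Lemma 5, and those in the transient by Lemma 4. With $s\asymp T$, it suffices to record $O(T)$ digits per sample.

### F. Further Reduction for Scalar Equations

The exponent $\mu$ grows with $d$. For the number of trained weights this dependence disappears if more is known about the equation.

**Corollary 6.** *Consider all equations (1) with $q=1$, given $p$ and $\nu$, $A$ in a given compact interval of $(0,\infty)$, and the coefficients of the $f_\alpha$ in a given bounded set. There is a matrix $Q$ with $N'\le Cs$ orthonormal rows, common to the whole family, such that Theorem 1 holds for the features $QX$ with $N'$ in place of $N$.*

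*Proof.* All constants above, and hence the $\Psi_j$, can be chosen uniformly over the family. By Eq. (A2), $W^*$ is a sum of boundedly many terms $w(A)\otimes F$. Here $F\in\mathbb R^P$ is bounded, and $w(A)$ is a vector indexed by the taps that does not depend on the $f_\alpha$.

The kernel bound (A1) holds locally uniformly for $\operatorname{Re}A>0$. The norm estimate in Lemma 3 therefore shows that each $w$ is holomorphic and bounded on a fixed complex neighbourhood of the interval, uniformly in $h$ and $l$. By Cauchy's estimate on a Bernstein ellipse, its $i$-th Chebyshev coefficient has norm at most $Ce^{-ci}$.

Let the rows of $Q$ span the tensor products of $\mathbb R^P$ with these coefficient vectors for $i\le s/c$. Then $\|W^*(I-Q^{\mathsf T}Q)\|\le Ce^{-s}$. So $W^*Q^{\mathsf T}$ has norm at most $\kappa$ and satisfies Eq. (10) for the features $QX$.

A readout $W$ on $QX$ is the readout $WQ$ on $X$, which has the same norm. Lemma 4 therefore applies. Since $|QX|\le|X|$, Sec. III E is unchanged. ∎

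The valid time is thus at least proportional to the number of trained weights, in every spatial dimension, and a training time $O(T^2)$ suffices. Prediction still reads all taps, so its cost remains that of Table I.

### G. Counteracting Training Noise

Let every scalar training sample $v$ be observed as $\tilde v=v+\sigma Z$, with independent standard Gaussians $Z$ and known $\sigma>0$. The segments may be separate records or consecutive windows of one record. As in Ref. [3], the transient of a forecast is noise-free.

Noise in the features biases least squares. We remove the bias by the classical Hermite correction [22]; see Ref. [23] for bias correction in autoregression. Up to its scaling factor, each entry of $XX^{\mathsf T}$ and $uX^{\mathsf T}$ is a product of powers $v^m$ of distinct clean samples. Replace each power by $\sigma^m\mathrm{He}_m(\tilde v/\sigma)$, where $\mathrm{He}_m$ is the probabilists' Hermite polynomial. Average these entries to obtain $\tilde S$ and $\tilde Y$, and use them in Eq. (2).

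**Theorem 7.** *Assume Eq. (5), and let $n_{\rm tr}=k(L/h)^d\,T/\Delta t$ be the number of training points. If $k$ is not exceptional for the clean data, the corrected forecast fails with probability at most $C_\sigma e^{2s}/n_{\rm tr}$. The constant $C_\sigma$ may also depend on $\sigma$. In particular, the bound of Theorem 1(b) increases by at most this amount.*

*Proof.* Since $\mathbb E[\sigma^m\mathrm{He}_m(\tilde v/\sigma)]=v^m$, the corrected moments are unbiased.

Fix an entry belonging to taps $j$ and $j'$. It equals $\sqrt{a_ja_{j'}}$ times an average of $n_{\rm tr}$ terms, each of variance at most $C_\sigma$. Each term involves at most two space–time points at fixed offsets, so it shares noise with at most two other terms. The entry therefore has variance at most $3C_\sigma a_ja_{j'}/n_{\rm tr}$. The same argument applies to $\tilde Y$, with $a_j$ in place of $a_ja_{j'}$.

Summing with Eq. (3) and enlarging $C_\sigma$,

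$$
\mathbb E\big(\|\tilde S-S\|^2+\|\tilde Y-Y\|^2\big)\le C_\sigma/n_{\rm tr}.
$$

By Markov's inequality, the hypothesis of Lemma 5 holds except with probability $4C_\sigma/(n_{\rm tr}\beta^2)$. When it holds, the first step of the proof of Theorem 1 applies. ∎

For independent, identically distributed segments, take $s=\frac13\ln k$. Then $t_{\rm val}\ge c\ln k$ with probability tending to one, and $c$ does not depend on $\sigma$. No noise level imposes a ceiling on the valid time. The reservoir size remains polynomial in $T$, although this guarantee uses exponentially many noisy samples.

## IV. Discussion and Conclusion

We have shown that a parallel, dimensionality-reduced reservoir trained by ridge regression on clean data reaches valid time $T$ at a cost polynomial in $T$. This replaces the numerical size reduction of Ref. [3] by a proved scaling law, and extends it to other equations and to all spatial dimensions. Stability comes from the feature scaling, which turns the ridge penalty into a bound on the rate of error growth. Neither artificial noise nor a Jacobian penalty [24] is needed.

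The conditions (5) also give rules for the hyperparameters. For the KSE, a neighbourhood growing like $N^{3/11}$ is sufficient. Principal components below a threshold $e^{-CT}$ may be discarded. Both rules agree qualitatively with Ref. [3], where the best neighbourhood grows slowly with the reservoir size and strong truncation harms large reservoirs.

The results have the following limits.

- They concern the reservoir (4), with PCA applied to its features. They do not cover random echo state networks.
- The full field must be observed, and the sampling must be refined as $T$ grows.
- We have not evaluated the constants, and $\Lambda$ may greatly exceed the largest Lyapunov exponent. We therefore do not claim that the method exceeds 9.2 Lyapunov times at the sizes and resolution used in Ref. [3].
- We do not show that the exponent $\mu$ is optimal.

Natural next questions are the size at which the power law becomes visible in practice, and whether it can be attained at a fixed sampling time.

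## Appendix A: Proof of Proposition 2

*Kernel bound.* Let $G_t$ be the fundamental solution of $\partial_t+A(-\nabla^2)^p$ on $\mathbb R^d$. We recall the proof of the standard estimate

$$
\|\partial^\alpha G_t(y)\|\le Ct^{-(d+|\alpha|)/(2p)}\exp\!\big(-c\,|t^{-1/(2p)}y|^\theta\big),\qquad|\alpha|<2p. \tag{A1}
$$

It holds locally uniformly over complex matrices $A$ with positive definite Hermitian part.

By scaling, take $t=1$. For $\zeta=\xi+i\chi\in\mathbb C^d$, Young's inequality shows that the Hermitian part of $A(\zeta\cdot\zeta)^p$ is at least $(c|\xi|^{2p}-C|\chi|^{2p})I$. Shifting the Fourier integral for $G_1$ to $\operatorname{Im}\zeta=\chi$ gives

$$
\|\partial^\alpha G_1(y)\|\le C\exp\big(-\chi\cdot y+C|\chi|^{2p}\big).
$$

Choosing $\chi=\epsilon|y|^{\theta-2}y$ with $\epsilon$ small proves (A1). In particular, $\int\|\partial^\alpha G_t\|\,dy\le Ct^{-|\alpha|/(2p)}$.

*Part (i).* Analyticity of bounded solutions is known [25]. We derive the uniform form we need by the parameter method [26]. Fix $(x_0,t_0)$ with $t_0\in[-1,T]$. For complex $a$ and $v$ with $|a-1|<\rho_1$ and $|v|_\infty<1$, consider

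$$
\partial_tU=-aA(-\nabla^2)^pU+v\cdot\nabla U+a\sum_\alpha\partial^\alpha f_\alpha(U),\qquad U(\cdot,0)=u(\cdot,t_0-t_1).
$$

Choose $\rho_1<1$ so small that (A1) holds uniformly for $aA$. The drift has order $1<2p$, so we treat it as one of the lower-order terms.

Consider the Duhamel map on bounded continuous functions for $0\le t\le t_1$. Its free term is bounded by a constant multiple of $B$. On a ball of twice that radius, chosen also to contain $u$, the integral term and its Lipschitz constant are at most $Ct_1^{1/(2p)}$. The map is therefore a contraction of this ball for some $t_1\in[c,\frac12]$, independent of $L$.

The Picard iterates are holomorphic in $(a,v)$ and converge uniformly. Hence $U(x_0,t_1)$ is holomorphic in $(a,v)$ and bounded by $C$. For real $(a,v)$, uniqueness gives $U(x,t)=u(x+vt,\,t_0-t_1+at)$, so that

$$
U(x_0,t_1)=u\big(x_0+vt_1,\;t_0+(a-1)t_1\big).
$$

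This is the required extension, with $\rho_0=\rho_1t_1$.

*Part (ii).* For $0<\varsigma\le1$ put $\Phi(\varsigma)=G_\varsigma*u(\cdot,t-\varsigma)$. Then $\Phi(0^+)=u(\cdot,t)$, and Eq. (1) gives

$$
\Phi'(\varsigma)=-\sum_\alpha\partial^\alpha G_\varsigma*f_\alpha\big(u(\cdot,t-\varsigma)\big).
$$

Integrating the derivative of $(1-\varsigma)\Phi$ yields $u(\cdot,t)=\int_0^1[\Phi-(1-\varsigma)\Phi']\,d\varsigma$.

Write $u=F_{\rm id}\,\phi(u)$ and $f_\alpha=F_\alpha\phi$ with constant matrices. Substitute $\varsigma=\tau^2$ and symmetrise in $\tau$. This gives Eq. (7) with

$$
H(\tau,y)=|\tau|\Big[G_{\tau^2}(y)F_{\rm id}+(1-\tau^2)\sum_\alpha\partial^\alpha G_{\tau^2}(y)F_\alpha\Big],\qquad|\tau|\le1. \tag{A2}
$$

With $y=|\tau|^{1/p}\xi$, the bound (A1) gives

$$
\|H\|\le C|\tau|^{-1+(1-d)/p}e^{-c|\xi|^\theta},\qquad dy=|\tau|^{d/p}d\xi .
$$

The first and third bounds of Eq. (8) follow, because $|\tau|^{-1+1/p}$ is integrable and $|\xi|\ge|y|$.

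For the second, use $1/\omega\le C|\tau|^{(1-\gamma)(1+d/p)}(1+|\xi|)^{2d}$. After integrating over $\xi$, the remaining power of $|\tau|$ is

$$
-1+\frac{2-\gamma(p+d)}p .
$$

It exceeds $-1$ by the choice of $\gamma$. ∎

## Appendix B: A Sampling Formula with Bounded Coefficients

We use the sinc–Gaussian sampling formula [27, 28], with a second sinc factor that keeps the sum of the absolute coefficients bounded. For an integer $n\ge2$, and with $\operatorname{sinc}w=\sin w/w$, let

$$
D(w)=\operatorname{sinc}(\pi w/2)\,e^{-w^2/n},\qquad\psi(w)=\operatorname{sinc}(\pi w)\,D(w).
$$

For real $w$, $|\psi(w)|\le2/(1+w^2)$.

Let $\xi$ be real and let $j_*$ be a nearest integer. Suppose that $g$ is holomorphic near the rectangle $|\operatorname{Re}\zeta-\xi|\le n+1$, $|\operatorname{Im}\zeta|\le n$, and bounded on it by $M$. We claim that

$$
\Big|g(\xi)-\sum_{|j-j_*|\le n}\psi(\xi-j)\,g(j)\Big|\le7Me^{-n/2}. \tag{B1}
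$$

For integer $\xi$ the difference vanishes. Otherwise, by the residue theorem, it equals

$$
\frac{\sin\pi\xi}{2\pi i}\oint\frac{g(\zeta)\,D(\xi-\zeta)}{(\zeta-\xi)\sin\pi\zeta}\,d\zeta ,
$$

taken around the rectangle with sides $\operatorname{Re}\zeta=j_*\pm(n+\frac12)$ and $\operatorname{Im}\zeta=\pm n$.

On this contour put $w=\xi-\zeta$ and $\eta=|\operatorname{Im}\zeta|\le n$. Then

$$
|w|\ge n,\qquad|\sin\pi\zeta|\ge\tfrac14e^{\pi\eta},\qquad|D(w)|\le e^{\pi\eta/2+\eta-(\operatorname{Re}w)^2/n}.
$$

The integrand is therefore at most

$$
\frac{4M}n\exp\!\Big[-\Big(\frac\pi2-1\Big)\eta-\frac{(\operatorname{Re}w)^2}n\Big].
$$

On each side either $\eta=n$ or $|\operatorname{Re}w|\ge n$, so this is at most $4Me^{-n/2}/n$. The contour has length at most $10n$, which proves (B1).

To obtain Eq. (9), take $n=\lfloor\rho/h\rfloor-1$, which is at least 2 for $h\le\rho/3$. Apply (B1) successively in the $d+1$ coordinates, measured in grid units. Then $\Psi_j(z)$ is the product of the one-dimensional coefficients, so $|\Psi_j|\le2^{d+1}m_j$. In each coordinate the absolute coefficients sum to at most 10. The total error is therefore at most $7Me^{-n/2}(1+10+\dots+10^d)$. ∎

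## References

1. U. Parlitz and C. Merkwirth, Phys. Rev. Lett. **84**, 1890 (2000).
2. J. Pathak, B. Hunt, M. Girvan, Z. Lu and E. Ott, Phys. Rev. Lett. **120**, 024102 (2018).
3. L. Fleddermann, U. Parlitz and G. Wellecke, *Improving the prediction of spatio-temporal chaos by combining parallel reservoir computing with dimensionality reduction*, arXiv:2504.05512.
4. J. Huang, J. Kurths and Y. Tang, *Kolmogorov-Arnold reservoir computing*, arXiv:2606.19984.
5. C. Schötz and N. Boers, *Machine-precision prediction of low-dimensional chaotic systems from noise-free data*, arXiv:2507.09652.
6. L. Grigoryeva, J. Louw and J.-P. Ortega, *Forecasting causal dynamics with universal reservoirs*, arXiv:2405.02536.
7. A. Bizyaeva, F. Castaños and J. A. Moreno, *A KKL observer perspective on reservoir computing*, arXiv:2610.04343.
8. L. Gonon, L. Grigoryeva and J.-P. Ortega, *Approximation bounds for random neural networks and reservoir systems*, arXiv:2002.05933.
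9. T. Furuya, K. Taniguchi and S. Okuda, *Quantitative approximation for neural operators in nonlinear parabolic equations*, arXiv:2410.02151.
10. K. Taniguchi and S. Sonoda, *Generalization error bounds for Picard-type operator learning in nonlinear parabolic PDEs*, arXiv:2605.10277.
11. H. Schaeffer, *Neural network approximation and structural complexity of semilinear PDEs with lower bounds*, arXiv:2610.40384.
12. D. J. Gauthier, E. Bollt, A. Griffith and W. A. S. Barbosa, Nat. Commun. **12**, 5564 (2021).
13. W. A. S. Barbosa and D. J. Gauthier, Chaos **32**, 093137 (2022).
14. T.-C. Chen, S. G. Penny, T. A. Smith and J. A. Platt, *'Next generation' reservoir computing: an empirical data-driven expression of dynamical equations in time-stepping form*, arXiv:2201.05193.
15. M. Gross, *Flow map learning in nonlinear vector autoregressive models: influence of the feature-library structure on the training error*, arXiv:2605.31438.
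16. Y. Zhang, E. Roque dos Santos, H. Zhang and S. P. Cornelius, *How more data can hurt: instability and regularization in next-generation reservoir computing*, arXiv:2407.08641.
17. C. S. Güntürk, Commun. Pure Appl. Math. **56**, 1608 (2003).
18. G. Uribarri, *Beyond uniform delays: structured memory for nonlinear vector autoregressive forecasting*, arXiv:2612.00374.
19. P. Collet, J.-P. Eckmann, H. Epstein and J. Stubbe, Commun. Math. Phys. **152**, 203 (1993); Physica D **67**, 321 (1993).
20. T. L. Lai and C. Z. Wei, Ann. Statist. **10**, 154 (1982).
21. Y. Abbasi-Yadkori, D. Pál and C. Szepesvári, Adv. Neural Inf. Process. Syst. **24** (2011).
22. L. A. Stefanski, Commun. Statist. Theory Methods **18**, 4335 (1989).
23. S. Kuang and X. Lin, *Debiasing continuous-time nonlinear autoregressions*, arXiv:2504.05525.
24. A. Wikner *et al.*, Neural Netw. **170**, 94 (2024).
25. P. Takáč, P. Bollerman, A. Doelman, A. van Harten and E. S. Titi, SIAM J. Math. Anal. **27**, 424 (1996).
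26. S. B. Angenent, Proc. R. Soc. Edinburgh A **115**, 91 (1990).
27. L. Qian, Proc. Amer. Math. Soc. **131**, 1169 (2003).
28. G. Schmeisser and F. Stenger, Sampl. Theory Signal Image Process. **6**, 199 (2007).
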